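\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cG}{\mathscr G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\BG}[1]{\mathrm B#1}
\newcommand{\HHm}{\mathrm H^{-1}}
\newcommand{\HHz}{\mathrm H^{0}}
\newcommand{\Dual}[1]{\mathbf D(#1)}
\newcommand{\DDual}[1]{\mathbf D\mathbf D(#1)}
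\newcommand{\Ext}[2]{\mathcal E\!xt^{#1}(#2,\Gm)}
\newcommand{\sHom}{\mathcal H\!om}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\title[Torsion quotients and duality]
  {Quotients by generic torsion and duality\\ for commutative group stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a proper flat commutative group scheme over a discrete valuation
ring, and let $E_n$ be the closure of the $n$-torsion of its generic fibre.
We show by an ascending chain argument that $P/E_n$ is an abelian scheme for
a suitable $n$.

This leads to a short proof of Brochard's duality conjecture, first
established by Dhillon and Nasserden: if $2$ is invertible on the base, a
proper flat finitely presented commutative group stack with finite flat
inertia has a proper flat dual and is isomorphic to its bidual.  The same
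proof treats group algebraic spaces over any base.  It uses no N\'eron
models, no good reduction criterion, no polarizations, and no vanishing
theorem for the second Ext sheaf of an abelian scheme.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cG$ be a strictly commutative group stack over a scheme $S$.  The
homomorphisms from $\cG$ to $\BG{\Gm}$ form another such stack,
\[
  \Dual{\cG}:=\sHom(\cG,\BG{\Gm}),
\]
and evaluating them on objects of $\cG$ defines
$e_{\cG}\colon\cG\to\DDual{\cG}$.  This construction contains both Cartier
duality and the duality of abelian schemes.  Our purpose is to give a short
proof of the following theorem.

\begin{theorem}[Brochard's conjecture]\label{thm:main}
Let $\cG$ be a commutative group stack over a scheme $S$.  Assume that $\cG$
is algebraic, proper, flat, and finitely presented, and that its inertia
stack is finite and flat over it.  If $2$ is invertible on $S$, or if $\cG$
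is an algebraic space, then:
\begin{enumerate}
  \item $\Dual{\cG}$ is a proper flat finitely presented algebraic stack
  over $S$ with finite diagonal;
  \item $e_{\cG}$ is an isomorphism.
\end{enumerate}
\end{theorem}

The case where $2$ is invertible is \cite[Conjecture~1.1]{Brochard}.  In that
paper Brochard showed, among other things, that the dual is algebraic and
finitely presented.  The conjecture and its variant for algebraic spaces were
proved by Dhillon and Nasserden \cite[Theorems~1.1 and~1.4]{DN}.

The main difficulty is properness of the dual.  Dhillon and Nasserden obtain
it from a structure theorem \cite[Theorem~1.2]{DN}: over a discrete valuation
ring, a proper flat commutative group $P$ is an extension of an abelian scheme
by a finite flat group.  Their proof of this occupies
\cite[\S\S3.1, 3.2, and~5]{DN}.  They take the closure $N\subset P$ of the
largest abelian subvariety of the generic fibre, and show that its
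normalization is an abelian scheme $A$ by means of the
N\'eron--Ogg--Shafarevich criterion, group smoothening, and the N\'eron
mapping criterion.  Projectivity of $N$ and the relative N\'eron--Severi
scheme then yield a homomorphism $N\to A^\vee$, which is flat because $N$ is
Cohen--Macaulay.  Finally they construct $P/N$ and extend a multiple of this
homomorphism to $P$.

We replace all of these steps by one, in which the finite flat subgroup is
written down at the outset.

\begin{theorem}\label{thm:structure}
Let $P$ be a proper flat commutative group algebraic space over a discrete
valuation ring $R$ with fraction field $K$.  For $n\geq1$, the schematic
closure $E_n$ of $P_K[n]$ in $P$ is a finite flat subgroup.  For some $n$,
the quotient $P/E_n$ is an abelian scheme.
\end{theorem}

Here is the idea.  Multiplication by $m$ on $P/E_n$ factors as
\[
  P/E_n\xrightarrow{\ q\ }P/E_{mn}\xrightarrow{\ u\ }P/E_n,
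\]
where $q$ is an epimorphism and, once $n$ is divisible enough, $u$ is finite
and birational.  By finiteness of normalization, the maps $u$ are eventually
isomorphisms.  From then on $P/E_n$ is divisible, and a divisible proper
group over a field is an abelian variety.  The argument is modelled on one
of Tate \cite[\S4.2, proof of Proposition~12]{Tate}, who produces a
$p$-divisible group from a sequence of schematic closures by noting that an
increasing chain of orders is stationary.  We apply the chain condition to
the quotients of $P$ itself, in place of finite subquotients.

A second simplification concerns the passage from spaces to stacks.  For
this, \cite{DN} invokes the theorem of Ribeiro and Rosengarten that
$\Ext{2}{B}=0$ for every abelian scheme $B$ \cite[Theorem~4.3]{RR}.  The
obstruction to be killed is torsion, however, so it is enough that this sheaf
be torsion-free.  That is a known one-line observation, also recorded in
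\cite{RR}.

The remaining architecture comes from \cite{Brochard} and \cite{DN}: flatness
is tested over Artinian rings, where a d\'evissage of Raynaud is available,
properness over discrete valuation rings, and biduality over fields.  Like
\cite{DN}, we quote Brochard's representability theorem and Breen's vanishing
theorem for finite flat groups.  We use no result of \cite{DN}, nor
Brochard's theorems on flatness and inertia of the dual, nor his reduction of
(ii) to (i).

Section~\ref{sec:background} states the results on duals that we quote.
Theorem~\ref{thm:structure} and its Artinian counterpart are proved in
Section~\ref{sec:structure}.  We deduce Theorem~\ref{thm:main} over these two
kinds of rings in Section~\ref{sec:local}, and over any base in
Section~\ref{sec:global}.  Section~\ref{sec:remarks} contains an example and
two remarks.

\section{Group stacks and their duals}\label{sec:background}

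Sheaves, epimorphisms, and quotients refer to the big fppf site.  Groups are
commutative, group stacks are strictly commutative, and ``finite flat'' means
finite locally free.

\subsection{Exact sequences}

We refer to \cite[Expos\'e~XVIII, \S1.4]{SGA4} and \cite[\S\S2--3]{Brochard}
for the following formalism.  A group stack $\cG$ corresponds to a complex of
sheaves $\cG^\flat$ in degrees $-1$ and $0$, whose cohomology sheaves we
denote by $\HHm(\cG)$ and $\HHz(\cG)$.  The complex corresponding to
$\Dual{\cG}$ is $\tau_{\leq0}\mathbf R\sHom(\cG^\flat,\Gm[1])$.  The map
$e_{\cG}$ is natural in $\cG$, and both $\Dual{\cG}$ and $e_{\cG}$ are
compatible with base change.

A sequence of group stacks
\begin{equation}\label{eq:exact}
  0\To\cA\To\cB\To\cC\To0
\end{equation}
is \emph{exact} if $\cB\to\cC$ is an epimorphism and $\cA$ is its kernel,
that is, its fibre over the neutral object.  Equivalently, the three
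complexes form a distinguished triangle.  Applying $\mathbf R\sHom(-,\Gm[1])$
to the triangle shows that $\Dual{\cC}$ is the kernel of
$\Dual{\cB}\to\Dual{\cA}$, and gives an exact sequence
\begin{equation}\label{eq:obstruction}
  \HHz(\Dual{\cB})\To\HHz(\Dual{\cA})\To\Ext{2}{\cC^\flat}.
\end{equation}

For $\cG$ as in Theorem~\ref{thm:main}, the group $H=\HHm(\cG)$ is finite
flat, and $P=\HHz(\cG)$ is a proper flat finitely presented group algebraic
space \cite[proof of Proposition~2.14]{Brochard}.  They fit into an exact
sequence
\begin{equation}\label{eq:canonical}
  0\To\BG H\To\cG\To P\To0.
\end{equation}

\subsection{Classical duality, vanishing, and representability}

We write $F^{\mathrm D}$ for the Cartier dual of a finite flat group $F$, and
$B^\vee$ for the dual of an abelian scheme $B$.

\begin{proposition}\label{prop:classical}
Let $F$ be a finite flat group and $B$ an abelian scheme over a scheme $S$.
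\begin{enumerate}
  \item One has $\Ext{1}{F}=0$ and
  \[
    \Dual F\simeq\BG{F^{\mathrm D}},\qquad
    \Dual{\BG F}\simeq F^{\mathrm D},\qquad
    \Dual B\simeq B^\vee.
  \]
  The maps $e_F$, $e_{\BG F}$, and $e_B$ are isomorphisms.
  \item If $2$ is invertible on $S$, then $\Ext{2}{F}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part~(i) restates Cartier duality, the Barsotti--Weil formula, and biduality
of abelian schemes; see \cite[Expos\'e~VIII, \S\S3.2--3.3]{SGA7} and
\cite[\S\S3, 4, and~11]{Brochard}.  Part~(ii) is Breen's theorem
\cite{Breen}, in the form recalled in \cite[Theorem~11.2]{Brochard}.
\end{proof}

\begin{theorem}[{Brochard \cite[Theorem~3.14]{Brochard}}]\label{thm:rep}
If a group stack over $S$ is algebraic, proper, flat, and finitely presented,
then its dual is an algebraic stack of finite presentation over $S$ with
affine diagonal.
\end{theorem}

A proper affine morphism is finite.  In Theorem~\ref{thm:main}(i) we therefore
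have only to prove that $\Dual{\cG}$ is proper and flat.

\section{Abelian quotients over a local base}\label{sec:structure}

A proper flat finitely presented group algebraic space is an abelian scheme
as soon as its fibres are abelian varieties.  Indeed, it is then smooth, and
it is a scheme by \cite[Theorem~I.1.9]{FC}.

\subsection{Fields}

A proper group algebraic space $P$ over a field is a scheme
\cite[Tag~0B8F]{Stacks}.  We write $nP\simeq P/P[n]$ for the image of
$[n]_P$.  It is a closed subgroup scheme whose formation commutes with
extension of the field.

\begin{lemma}\label{lem:field}
Let $P$ be a proper group scheme over a field.  Then $P[n]$ is finite for all
$n\geq1$.  There is an integer $d\geq1$ such that $dP$ is an abelian variety
and $nP=dP$ for every positive multiple $n$ of $d$.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed.  Then
$A=P^0_{\mathrm{red}}$ is an abelian variety and $P/A$ is finite.  The exact
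sequence $0\to A[n]\to P[n]\to P/A$ shows that $P[n]$ is finite.  If $d$
kills $P/A$ and divides $n$, then $A=nA\subset nP\subset A$.
\end{proof}

It follows that on a proper group algebraic space over any base, the map
$[n]$ is proper and quasi-finite, hence finite.

\subsection{Discrete valuation rings}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The group $P[n]$ is finite over $R$, and the ring of $E_n$ is the quotient of
its Hopf algebra by the $R$-torsion.  Thus $E_n$ is a finite flat closed
subgroup of $P$.  The quotient $P_n=P/E_n$ is a group algebraic space
\cite[Tag~06PH]{Stacks}, separated because $E_n$ is closed.  It is proper and
flat over $R$, since $P\to P_n$ is finite and faithfully flat.

For $m,n\geq1$ we have $E_n\subset E_{mn}$, and $[m]$ maps $E_{mn}$ into
$E_n$.  By flatness, both statements follow from their counterparts over $K$.
The identity of $P$ and the map $[m]_P$ therefore induce homomorphisms
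\begin{equation}\label{eq:qu}
  q\colon P_n\To P_{mn},\qquad u\colon P_{mn}\To P_n,
  \qquad\text{with}\quad uq=[m],\quad qu=[m].
\end{equation}
The map $q$ is an epimorphism.  The map $u$ is finite, because $qu$ is finite
and $q$ is separated.  Under the isomorphisms
$(P_n)_K=P_K/P_K[n]\simeq nP_K$, the map $u_K$ becomes the inclusion
$mnP_K\subset nP_K$.

Let $d$ be the integer given by Lemma~\ref{lem:field} for $P_K$, and put
$X_i=P_{i!\,d}$.  Taking $n=i!\,d$ and $m=i+1$ in \eqref{eq:qu}, we obtain a
tower of finite homomorphisms
\[
  X_1\xleftarrow{\ u_1\ }X_2\xleftarrow{\ u_2\ }X_3\longleftarrow\cdots.
\]
Its generic fibre is the constant tower on the abelian variety $dP_K$.

We claim that $u_i$ is an isomorphism for all large $i$.  This can be checked
after base change to the completion $\widehat R$, and then along an \'etale
surjection $\Spec C_1\to X_1\times_R\widehat R$.  The tower becomes a
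sequence of finite $C_1$-algebras $C_i$.  They are flat over $R$ and all have
the same generic fibre $L=C_1\otimes_RK$, so
\[
  C_1\subset C_2\subset C_3\subset\cdots\subset L.
\]
The ring $L$ is reduced, since $\Spec L$ is \'etale over an abelian variety.
The ring $C_1$ is of finite type over $\widehat R$, hence Nagata.  Its
integral closure in $L$ is consequently a finite $C_1$-module
\cite[Tags~0335 and~03GH]{Stacks}.  This noetherian module contains every
$C_i$, so the chain is stationary.  This proves the claim.

The groups $X_i$ with $i$ large are thus all isomorphic to one group $B$.
For such $i$, the map $[i+1]=u_iq$ is an epimorphism on $X_i$.  Hence $[m]_B$
is an epimorphism for every large $m$, and each fibre of $B$ satisfies
$B_s=mB_s$ for every large $m$.  By Lemma~\ref{lem:field}, $B_s$ is an
abelian variety.  Therefore $B$ is an abelian scheme.
\end{proof}

\subsection{Artinian rings}

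The next result is due to Raynaud and appears, for an algebraically closed
residue field, in \cite[Proposition~3.11]{Brochard}.  We include a proof for
any residue field.  It follows Raynaud's, with the homomorphism lifted by
Drinfeld's method \cite[\S1.1]{Katz}.

\begin{proposition}\label{prop:artin}
Let $P$ be a proper flat group algebraic space over an Artinian local ring
$(R,\fm,k)$.  Then $P$ has a finite flat subgroup $E$ such that $P/E$ is an
abelian scheme.
\end{proposition}

\begin{proof}
Take $d$ as in Lemma~\ref{lem:field} for $P_k$.  Multiplication by $d$ gives
a finite faithfully flat homomorphism $g\colon P_k\to A$ onto the abelian
variety $A=dP_k$.  It suffices to find an abelian $R$-scheme $B$ lifting $A$
and a homomorphism $f\colon P\to B$ lifting a positive multiple of $g$.  Such
an $f$ is finite and surjective, and it is flat by the fibrewise criterion,
so we may take $E=\ker f$.

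If $k$ has characteristic zero, then $P_k$ is smooth.  Take for $B$ the
identity component of $P$, and for $f$ the map induced by $[d]_P$.

Suppose that $k$ has characteristic $p>0$ and that $\fm^{r+1}=0$.  By a
theorem of Grothendieck, every abelian variety over $k$ lifts to an abelian
scheme over $R$ \cite[Theorem~8.5.23]{Illusie}.  Let $B$ be a lift of $A$.
For any $R$-algebra $C$, the map $B(C)\to B(C/\fm C)$ is surjective by
smoothness.  Its kernel is a successive extension of the $k$-vector spaces
$\Lie(B)\otimes_R\fm^iC/\fm^{i+1}C$ for $1\leq i\leq r$, so it is killed by
$p^r$.  Given $x\in P(C)$, choose $y\in B(C)$ lifting $g(x\bmod\fm)$, and set
$f(x)=p^ry$.  This does not depend on $y$, so it is additive in $x$ and
functorial in $C$.  The resulting homomorphism $f$ lifts $p^rg$.
\end{proof}

\section{The dual over a local base}\label{sec:local}

We say that a group stack \emph{satisfies duality} if conclusions (i) and
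(ii) of Theorem~\ref{thm:main} hold for it.  By
Proposition~\ref{prop:classical}, abelian schemes, finite flat groups, and
classifying stacks of finite flat groups satisfy duality.  The following
formal lemma lets us combine them; compare
\cite[Propositions~3.18 and~4.5]{Brochard}.

\begin{lemma}\label{lem:extension}
Let \eqref{eq:exact} be an exact sequence of proper flat finitely presented
algebraic group stacks over $S$, and suppose that $\Dual{\cB}\to\Dual{\cA}$
is an epimorphism.  If $\cA$ and $\cC$ satisfy duality, then so does $\cB$.
\end{lemma}

\begin{proof}
The sequence $0\to\Dual{\cC}\to\Dual{\cB}\to\Dual{\cA}\to0$ is exact, and its
terms are algebraic by Theorem~\ref{thm:rep}.  A morphism from a scheme $T$
to $\Dual{\cA}$ lifts to $\Dual{\cB}$ after $T$ is replaced by an fppf cover.
Translation by a lift then identifies $T\times_{\Dual{\cA}}\Dual{\cB}$ with
$T\times_S\Dual{\cC}$.  By descent, $\Dual{\cB}\to\Dual{\cA}$ is proper and
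flat.  Hence $\Dual{\cB}$ is proper and flat over $S$.

Dualizing again gives a commutative diagram
\[
\begin{array}{ccccc}
  \cA&\To&\cB&\To&\cC\\[2pt]
  \big\downarrow{\scriptstyle e_{\cA}}&&
  \big\downarrow{\scriptstyle e_{\cB}}&&
  \big\downarrow{\scriptstyle e_{\cC}}\\[4pt]
  \DDual{\cA}&\To&\DDual{\cB}&\To&\DDual{\cC}
\end{array}
\]
in which the left-hand term of each row is the kernel of the right-hand
arrow.  Since $\cB\to\cC$ is an epimorphism and $e_{\cC}$ is an isomorphism,
$\DDual{\cB}\to\DDual{\cC}$ is an epimorphism.  Both rows are therefore
exact.  The five lemma, applied to their cohomology sequences, shows that
$e_{\cB}$ is an isomorphism.
\end{proof}

\begin{proposition}\label{prop:local}
Theorem~\ref{thm:main} holds when $S$ is the spectrum of a discrete valuation
ring or of an Artinian local ring.
\end{proposition}

\begin{proof}
Let $H$ and $P$ be as in \eqref{eq:canonical}.  Theorem~\ref{thm:structure}
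or Proposition~\ref{prop:artin} provides an exact sequence
\[
  0\To E\To P\To B\To0
\]
with $E$ finite flat and $B$ an abelian scheme.  Every object of
$\Dual E=\BG{E^{\mathrm D}}$ is locally trivial, so $\Dual P\to\Dual E$ is an
epimorphism.  By Lemma~\ref{lem:extension}, $P$ satisfies duality.  This
settles the case where $\cG$ is an algebraic space.

Now let $2$ be invertible.  For $n\geq1$, consider the exact sequences
\begin{gather*}
  \Ext{1}{B[n]}\To\Ext{2}{B}\xrightarrow{\ n\ }\Ext{2}{B},\\
  \Ext{1}{E}\To\Ext{2}{B}\To\Ext{2}{P}\To\Ext{2}{E}.
\end{gather*}
The three terms involving $B[n]$ or $E$ vanish by
Proposition~\ref{prop:classical}.  Thus $\Ext{2}{P}\simeq\Ext{2}{B}$ is
torsion-free.  The finite flat group $\Dual{\BG H}=H^{\mathrm D}$ is killed
by its order, so every homomorphism from it to $\Ext{2}{P}$ is zero.  By
\eqref{eq:obstruction}, the map $\Dual{\cG}\to\Dual{\BG H}$ is an
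epimorphism.  We conclude by applying Lemma~\ref{lem:extension} to
\eqref{eq:canonical}.
\end{proof}

\section{Duality over an arbitrary base}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $S=\Spec\Lambda$ is affine.  The group structure of $\cG$
consists of finitely many morphisms and $2$-morphisms subject to finitely
many identities.  By the limit theorems of
\cite[Propositions~B.2 and~B.3]{Rydh}, the stack $\cG$, its group structure,
and the hypotheses on it descend to a finitely generated subring of
$\Lambda$, which we take to contain $1/2$ if $\Lambda$ does.  The conclusions
are stable under base change, so we may assume that $\Lambda$ is noetherian.
By Theorem~\ref{thm:rep}, $\Dual{\cG}$ is algebraic and of finite type, with
affine diagonal.

\smallskip
\noindent\emph{Flatness.}
For $s\in S$ and $r\geq1$, the base change of $\Dual{\cG}$ to
$\cO_{S,s}/\fm_s^r$ is flat by Proposition~\ref{prop:local}.  The local
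criterion for flatness \cite[Theorem~22.3]{Matsumura}, applied to a smooth
atlas, shows that $\Dual{\cG}$ is flat over $S$.

\smallskip
\noindent\emph{Properness.}
As $S$ is noetherian, the valuative criteria for separatedness and universal
closedness need only be checked on discrete valuation rings $V$
\cite[Tags~0E80 and~0H2C]{Stacks}.  A lifting problem over $\Spec V\to S$ is
a lifting problem for $\Dual{\cG_V}\to\Spec V$, and this morphism is proper
by Proposition~\ref{prop:local}.  Hence $\Dual{\cG}$ is proper, which
proves~(i).

\smallskip
\noindent\emph{Biduality.}
By (i), Theorem~\ref{thm:rep} applies to $\Dual{\cG}$.  Thus $\DDual{\cG}$ is
algebraic and of finite type, with affine diagonal.  Choose a smooth
surjection $U\to\DDual{\cG}$ from an affine scheme, and let $f\colon W\to U$
be the pullback of $e_{\cG}$.  It suffices to show that $f$ is an
isomorphism.

The morphism $W\to\cG$ is smooth and affine, so $W$ is flat and of finite
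type over $S$ and has finite inertia.  By Proposition~\ref{prop:local} for
fields, $f_s\colon W_s\to U_s$ is an isomorphism for every $s\in S$.  The
inertia of $W$ therefore has trivial fibres, and it is trivial by Nakayama's
lemma applied to its augmentation ideal.  So $W$ is an algebraic space
\cite[Tag~04SZ]{Stacks}.  The fibrewise criterion shows that $f$ is flat.
Being an isomorphism on fibres, $f$ is then \'etale, universally injective,
and surjective.  It is therefore an isomorphism, which proves~(ii).
\end{proof}

\section{An example and closing remarks}\label{sec:remarks}

Nothing in this section is needed for the proofs above.

\begin{example}
In Theorem~\ref{thm:structure}, suppose that $P_K$ is an abelian variety.
Then we may take $d=1$, so that $X_1=P$.  For large $i$, the map $X_i\to P$
is finite and birational, and its source is an abelian scheme.  It is thus
the normalization of $P$, and $P_K$ has good reduction.  These facts are the
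starting point of the proof in \cite[\S3.1]{DN}; here they are by-products.

In this case the quotient map $P\to X_i$ factors multiplication by an integer
through the normalization.  Such factorizations also occur in
\cite[\S8]{DN}, where they are derived from results of Anantharaman and of
Vasiu and Zink after the normalization is known to be abelian.
\end{example}

\begin{remark}
One cannot replace $E_n$ by $P[n]$, which need not be flat.  Indeed, suppose
that $P_K$ is an abelian variety and that $P[n]=E_n$ for all $n$.  Then each
$X_i\to P$ is a closed immersion and an isomorphism over $K$, hence an
isomorphism, and $P$ is an abelian scheme.  But there are nonsmooth proper
flat group models of abelian varieties, such as Serre's; see
\cite[Examples~4.11 and~4.12]{ACMW}.
\end{remark}

\begin{remark}
Invertibility of $2$ was used only for the vanishing of $\Ext{2}{E}$ in
Proposition~\ref{prop:local}.  It cannot be dropped for stacks: Dhillon and
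Nasserden \cite[\S9]{DN} exhibit a $\mu_2$-gerbe over $\alpha_2$ in
characteristic $2$ for which biduality fails.
\end{remark}

\end{document}
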